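\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\MM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{On large deviations for cubic NLS in higher dimensions:\\ resonances and non-Gaussian rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a large deviation principle for the maximal amplitude of weakly nonlinear cubic NLS at the critical time scale, on flat tori of any dimension and for Gaussian data with optimal polynomial decay. The rate solves a minimization problem for the resonant system. It is Gaussian on almost every torus, but it is strictly smaller for natural data on square and irrational rectangular tori. For the half-wave equation, the same theorem gives tails heavier than any Gaussian.
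\end{abstract}

\section{Introduction}
\subsection{Statement of results}
Let $d\geq1$ and $\mu=\pm1$. On $\T^d=(\R/2\pi\Z)^d$ we study
\begin{equation}\label{eq:main}
\begin{cases}
iu_t=\omega(D)u+\mu\epsilon^2|u|^2u,\\
u(0,x)=u_0(x)=\sum_{n\in\Z^d}c_ng_ne^{in\cdot x}.
\end{cases}
\end{equation}
The symbol $\omega:\Z^d\to\R$ is any function of polynomial growth. The main case is a positive definite quadratic form $\omega=Q$, which gives cubic NLS on a flat torus. The $g_n$ are independent complex Gaussians with density $\pi^{-1}e^{-|g|^2}$, and for some $\theta>0$,
\begin{equation}\label{eq:decay}
0\leq c_n\leq C\langle n\rangle^{-\frac d2-\theta},\qquad \sigma^2:=\sum_nc_n^2>0.
\end{equation}
A solution is a bounded function in $C_tL^2_x$ which satisfies Duhamel's formula. Solutions are unique by Gronwall's inequality in $L^2$. We set $\|u\|_{L^\infty_{t,x}}=\infty$ if there is no solution on the time interval in question.

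Let $\Gamma(n)$ be the set of triples $(n_1,n_2,n_3)$ with
\[
n_1-n_2+n_3=n,\qquad \omega(n_1)-\omega(n_2)+\omega(n_3)=\omega(n).
\]
We identify a function with its Fourier coefficients, and write $R_sf$ for the solution in $\ell^1$, with data $f$, of the resonant system
\begin{equation}\label{eq:res}
i\partial_sa=\mu\RR(a),\qquad \RR(a)_n=\sum_{\Gamma(n)}a_{n_1}\overline{a_{n_2}}a_{n_3}.
\end{equation}
Let $\HH$ be the Cameron--Martin space of the data, with $\|f\|_\HH^2=\sum_n|f_n|^2/c_n^2$ and $f_n=0$ whenever $c_n=0$. Put $\|f\|_*=\sup_{t\in\R}\|e^{-it\omega(D)}f\|_{L^\infty}$. For $\lambda\geq0$ and $z,\tau>0$, define
\begin{align}
J(\lambda)&=\inf\big\{\|f\|_\HH^2:\ |(R_sf)(0)|\geq1\text{ for some }s\in[0,\lambda]\big\},\label{eq:J}\\
\Aa_z&=\Big\{f\in\HH:\ \sup_{0\leq s\leq\tau}\|R_sf\|_*\geq z\Big\}.\notag
\end{align}
Here $(R_sf)(0)$ is the value at $x=0$, and $s$ only ranges over the lifespan of the solution.

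\begin{thm}\label{thm:main}
Assume \eqref{eq:decay}. Let $z,\tau>0$, $0<\delta<1$ and $T_\epsilon=\tau\epsilon^{-2+2\delta}$. Let $E_\epsilon$ be the event $\|u\|_{L^\infty_{t,x}([0,T_\epsilon]\times\T^d)}>z\epsilon^{-\delta}$. Then
\begin{equation}\label{eq:ldp}
\lim_{\epsilon\to0^+}\epsilon^{2\delta}\ln\PP(E_\epsilon)=-z^2J(\tau z^2).
\end{equation}
Moreover, the set $\MM$ of minimizers of $\|\cdot\|_\HH$ over $\Aa_z$ is nonempty, and for every $\eta_0>0$,
\begin{equation}\label{eq:shape}
\lim_{\epsilon\to0^+}\PP\big(\operatorname{dist}_{L^\infty}(\epsilon^\delta u_0,\MM)>\eta_0\ \big|\ E_\epsilon\big)=0.
\end{equation}
\end{thm}

\begin{rem}
The choice $\delta=\frac12$ is the critical scaling of \cite{GGKS}. The exponent in \eqref{eq:decay} is optimal, since for $c_n=\langle n\rangle^{-d/2}$ the data is almost surely not in $L^2$. For $d\geq3$ and small $\theta$, our data may lie below the scaling regularity $H^{d/2-1}$. The convention on non-existence is not used in the lower bound: there we construct solutions which exist until they exceed $z\epsilon^{-\delta}$.
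\end{rem}

The Gaussian value of $J$ is $\sigma^{-2}$. To describe the first correction, put $w_n=c_n^2$ and
\begin{equation}\label{eq:kappa}
\begin{gathered}
S_n=\sum_{\Gamma(n)}\big(w_{n_1}w_{n_2}-w_{n_1}w_{n_3}+w_{n_2}w_{n_3}\big),\\
\CC_n=\RR(w)_n-w_nS_n,\qquad \kappa=-\sum_n\CC_nS_n.
\end{gathered}
\end{equation}
Thus $\CC$ is the collision operator of wave kinetic theory, summed over exact resonances.

\begin{thm}\label{thm:rate}
The function $J$ is nonincreasing and does not depend on $\mu$. It satisfies $\sigma^{-2}(1+2\lambda)^{-1}\leq J(\lambda)\leq\sigma^{-2}$, and as $\lambda\to0$,
\begin{equation}\label{eq:expansion}
J(\lambda)=\sigma^{-2}-\sigma^{-12}\max(\kappa,0)\lambda^2+O(\lambda^3).
\end{equation}
In particular, if $\kappa>0$, then $J(\lambda)<\sigma^{-2}$ for every $\lambda>0$.
\end{thm}

So when $\kappa>0$, large waves are exponentially more likely than the Gaussian law predicts, even in the defocusing case. We write $J(\infty)=\lim_{\lambda\to\infty}J(\lambda)$.

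\begin{thm}\label{thm:examples}
The following statements hold.
\begin{itemize}
\item[(a)] Let $\omega=Q$ be positive definite. Then $J\equiv\sigma^{-2}$ for all $(c_n)$ satisfying \eqref{eq:decay} if and only if no two nonzero vectors of $\Z^d$ are $Q$-orthogonal. This condition holds for $d=1$ and for almost every $Q$. It fails on every rectangular torus with $d\geq2$.
\item[(b)] Let $d=2$ and $\omega(k,l)=k^2+\varpi l^2$ with $\varpi>0$ irrational. If $c_{(k,l)}=c'_kc''_l$, and neither factor is constant on its support, then $\kappa>0$. This includes $c_n=e^{-b|n|^2}$ for every $b>0$.
\item[(c)] Let $d\geq2$, $\omega(n)=|n|^2$ and $c_n=(m^2+|n|^2)^{-\frac d4-\frac\theta2}$ with $m>0$. Then $\kappa>0$ if $m$ is small given $\theta$, and also if $\theta$ is large given $m$.
\item[(d)] Let $d\geq2$ and $\omega(n)=|n|^2$. Suppose that a circle centered at $0$ in $\Z^2\subset\Z^d$ has $2r\geq12$ lattice points, that $c_n>0$ at all of them, and that two opposite ones satisfy $c_{\pm\xi}^2\geq\sigma^2/4$. Then $J(\infty)\leq8\sigma^{-2}(\sqrt{r-1}-2)^{-2}$. Here $r$ can be arbitrarily large.
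\item[(e)] Let $d=1$, $\omega(n)=|n|$ and $c_n=\langle n\rangle^{-\frac12-\theta}$ with $0<\theta<\frac12$. Then $J(\infty)=0$. Hence for each $\tau>0$, the rate in \eqref{eq:ldp} is $o(z^2)$ as $z\to\infty$.
\end{itemize}
\end{thm}

\begin{rem}
We do not determine $J(\infty)$ for power law data on the square torus, nor the sign of $\kappa$ for all $m,\theta$ in (c). We also do not go beyond the time scale $T_\epsilon$.
\end{rem}

\subsection{Background and motivation}
Dematteis, Grafke and Vanden-Eijnden \cite{DGV} proposed that the probability of a rogue wave is governed by a minimization problem over initial data. Garrido, Grande, Kurianski and Staffilani \cite{GGKS} proved this for weakly nonlinear cubic NLS on the circle, with exponentially decaying $c_n$, and found the Gaussian rate $z^2/\sigma^2$. The decay assumption was relaxed by Liang--Wang \cite{LW} and, down to the optimal exponent, by Fan--Ye \cite{FY}. Gaussian rates are also known for 2D deep water waves \cite{BGMS} and for KdV \cite{BG}. In all these works the leading dynamics only rotates the phases of the Fourier modes.

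In dimension $d\geq2$, resonances change the moduli as well, and the critical time scale has remained open. In the remarks after their Theorem 1.1, the authors of \cite{GGKS} speculate that their result may extend to irrational 2D tori, where the resonances decouple into one-dimensional ones. Xu and Li \cite{XL} obtained the Gaussian rate in higher dimensions for rapidly decaying quasi-periodic data, but only at subcritical times; see also \cite{XL2} for one dimension. Theorem \ref{thm:main} settles the critical case on all tori. By Theorem \ref{thm:examples}(b), the Gaussian formula does \emph{not} extend to irrational rectangular tori, even for the coefficients $e^{-b|n|^2}$ used in \cite{GGKS}.

The closest earlier result on resonant effects is due to Grande \cite{G}. He proved that tails fatten for a toy model with nonlinearity $2\cos(2x)|u|^2u$ and data on two modes. The rate there is still quadratic, and at the critical time the upper and lower bounds do not match. He asked whether a nonlinear dispersive equation can turn Gaussian data into a measure with non-Gaussian fat tails. Theorem \ref{thm:examples}(e) gives such tails at the level of the large deviation rate. We make no claim about convergence to an invariant measure.

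The proof has two new parts.
\begin{itemize}
\item We show that the high frequencies of the data are negligible in $L^\infty$ up to time $T_\epsilon$, outside a set of arbitrarily small exponential probability. Local theories for rough random data are available \cite{DNY,Luo}, but we use no dispersive estimate. Instead, we translate the frequency shells of the data independently. Gaussian concentration shows that this hardly changes the high frequencies of the solution, while an energy estimate shows that their average over translations is tiny.
\item We analyze the minimization problem \eqref{eq:J}, although the resonant flow is not explicit.
\end{itemize}

Several tools are borrowed. We pass from pointwise tail bounds to space-time suprema by a fine grid, as in \cite[Section 4]{FY} and earlier in \cite{B96}. Combining concentration with stationarity is familiar from stochastic homogenization \cite{GO}. The averaging lemma is classical, see \cite{HKM}. The orbit used for (d) is a variant of the heteroclinic orbit in \cite{CKSTT}, and (e) relies on the work of G\'erard and Grellier on the Szeg\H{o} equation.

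\subsection{Notation}
Tori carry the normalized measure. We write $\omega$ for $\omega(D)$, and $P_{\leq K}$, $P_{>K}$ for the sharp projections to $|n|\leq K$ and $|n|>K$. By Cauchy--Schwarz,
\begin{equation}\label{eq:embed}
\begin{gathered}
\|f\|_{L^\infty}\leq\|f\|_*\leq\|f\|_{\ell^1}\leq\sigma\|f\|_\HH,\\
\|P_{\leq K}f\|_{L^\infty}\lesssim K^{d/2}\|f\|_{L^2}.
\end{gathered}
\end{equation}

\section{Preliminary}
\subsection{Concentration and Moser estimates}
We use two standard facts, see \cite{L} and \cite[Chapter 13]{T}.

\begin{lem}\label{lem:conc}
Let $X$ be a complex-valued function of finitely many $g_n$ which is $L$-Lipschitz for the Euclidean norm. Then $\PP(|X-\mathbb EX|>r)\leq4e^{-r^2/(2L^2)}$.
\end{lem}

\begin{lem}\label{lem:moser}
For $m>0$ one has $\||f|^2f\|_{H^m}\lesssim\|f\|_{L^\infty}^2\|f\|_{H^m}$. If $F:\mathbb C\to\mathbb C$ is smooth, $W$ is a smooth function on a torus with $|W|\leq B$, and $\partial$ is one coordinate derivative, then for every integer $k\geq1$,
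\[
\|\partial^kF(W)\|_{L^2}\leq C(F,k,B)\|\partial^kW\|_{L^2}.
\]
\end{lem}

The second bound follows from the chain rule and the Gagliardo--Nirenberg inequality $\|\partial^lW\|_{L^{2k/l}}\lesssim\|W\|_{L^\infty}^{1-l/k}\|\partial^kW\|_{L^2}^{l/k}$ on the circle.

\subsection{The resonant flow}
Put $\NN_t(a)=e^{it\omega}\big(|e^{-it\omega}a|^2e^{-it\omega}a\big)$. Its coefficients are
\begin{equation}\label{eq:Nt}
\NN_t(a)_n=\sum_{n_1-n_2+n_3=n}e^{-it\Omega}a_{n_1}\overline{a_{n_2}}a_{n_3},
\end{equation}
where $\Omega=\omega(n_1)-\omega(n_2)+\omega(n_3)-\omega(n)$. Both $\NN_t$ and $\RR$ come from real trilinear maps which have norm at most $1$ on $\ell^1$ and are bounded on $H^m$ for $m>d/2$. So \eqref{eq:res} is locally well-posed in these spaces. The flow $R_s$ commutes with translations and with $e^{-it\omega}$, and these maps preserve $\|\cdot\|_\HH$. Also,
\begin{equation}\label{eq:scaling}
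R_s(\beta f)=\beta R_{|\beta|^2s}f,\qquad\beta\in\mathbb C.
\end{equation}

\begin{lem}\label{lem:continue}
Let $f\in\HH$, and suppose $\|R_sf\|_*\leq B$ for all $s\in[0,s_0]$ in the lifespan. Then $R_sf$ exists on $[0,s_0]$, and $\|R_sf\|_{H^{d/2+\theta}}\lesssim e^{CB^2s}\|f\|_\HH$.
\end{lem}
\begin{proof}
Let $m=\frac d2+\theta$, so that $\HH\subset H^m$. By \eqref{eq:Nt}, $\RR(a)=\lim_{T\to\infty}T^{-1}\int_0^T\NN_t(a)\,dt$ in $\ell^1$. Lemma \ref{lem:moser} and Fatou's lemma give $\|\RR(a)\|_{H^m}\lesssim\|a\|_*^2\|a\|_{H^m}$. Now apply Gronwall's inequality.
\end{proof}

\begin{lem}\label{lem:var}
Let $I=z^2J(\tau z^2)$.
\begin{itemize}
\item[(i)] If $\beta\geq1$, then $\beta\Aa_z\subset\Aa_{\beta z}$.
\item[(ii)] $I$ is the infimum of $\|f\|_\HH^2$ over $\Aa_z$. It is also the infimum over those $f$ with $|(R_sf)(0)|>z$ for some $s\in[0,\tau]$.
\item[(iii)] $\MM$ is nonempty. As $\rho\downarrow0$, the sets $\Aa_z\cap\{\|f\|_\HH^2\leq I+\rho\}$ eventually lie in any given $\ell^1$ neighborhood of $\MM$.
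\end{itemize}
\end{lem}
\begin{proof}
Part (i) follows from \eqref{eq:scaling}. By the same identity, $I$ is the infimum over those $f$ with $|(R_sf)(0)|\geq z$ for some $s\in[0,\tau]$. It is finite, as $f=zw/\sigma^2$ shows. All such $f$ lie in $\Aa_z$. Conversely, let $f\in\Aa_z$ and $\beta>1$. By (i), $|(e^{-it\omega}R_s(\beta f))(x)|>z$ for some $s\leq\tau$, $t$ and $x$. The symmetries move $(t,x)$ to $(0,0)$ without changing the norm. Letting $\beta\downarrow1$ proves (ii).

If $f\in\HH\setminus\Aa_z$, then $R_sf$ exists on $[0,\tau]$ by Lemma \ref{lem:continue}. By continuous dependence, data close to $f$ in $\ell^1$ are also outside $\Aa_z$. Closed balls of $\HH$ are compact in $\ell^1$. So the sets in (iii) are nonempty and compact, and they decrease to $\MM$.
\end{proof}

\section{An overview of the proof}
We rescale by
\[
v=\epsilon^\delta u,\qquad \nu=\epsilon^{2\delta},\qquad \alpha=\epsilon^{2-2\delta}.
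\]
Then $T_\epsilon=\tau/\alpha$, and $v$ solves
\begin{equation}\label{eq:v}
iv_t=\omega v+\mu\alpha|v|^2v
\end{equation}
with data $\phi=\sqrt\nu\sum_nc_ng_ne^{in\cdot x}$. The event $E_\epsilon$ says that $\|v\|_{L^\infty_{t,x}}>z$. Let $v_K$ be the solution of \eqref{eq:v} with data $P_{\leq K}\phi$.

We compare $v$ with $v_K$, and then $v_K$ with the resonant flow. The second comparison is deterministic.

\begin{lem}\label{lem:average}
Let $B,\tau,\eta>0$. For all small $\alpha$ the following holds. Suppose $\|f\|_\HH\leq B$, $s_0\leq\tau$, and $\|R_sf\|_*\leq B$ on $[0,s_0]$. Then the solution $v_f$ of \eqref{eq:v} with data $f$ exists on $[0,s_0/\alpha]$, and on this interval
\[
\|v_f(t)-e^{-it\omega}R_{\alpha t}f\|_{\ell^1}\leq\eta.
\]
\end{lem}

The first comparison is the main step.

\begin{lem}\label{lem:error}
Let $A,Z,\tau,\eta>0$. For every large $K$, and then for all small $\epsilon$, the following holds outside an event of probability at most $e^{-A/\nu}$. Whenever $0\leq T\leq\tau/\alpha$ and $v_K$ exists on $[0,T]$ with $|v_K|\leq Z$, the solution $v$ exists on $[0,T]$ and
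\[
\sup_{0\leq t\leq T}\|v(t)-v_K(t)\|_{L^\infty}\leq\eta.
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Lemmas \ref{lem:average} and \ref{lem:error}]
Let $I$ be as in Lemma \ref{lem:var}. The space $\HH_K=P_{\leq K}\HH$ has finite complex dimension $D$. On it, $P_{\leq K}\phi$ has density $(\pi\nu)^{-D}e^{-\|f\|_\HH^2/\nu}$. In particular, for fixed $K$ and $a\geq0$,
\begin{equation}\label{eq:chi}
\PP\big(\|P_{\leq K}\phi\|_\HH^2\geq a\big)\leq e^{-(a-o(1))/\nu}.
\end{equation}

\emph{Lower bound.} Fix $\rho>0$. By Lemma \ref{lem:var}(ii) and continuous dependence, there are a nonempty open ball $U\subset\HH$, a time $s_0\leq\tau$, and constants $Z>1>\eta>0$ such that every $f\in U$ satisfies
\[
\|f\|_\HH^2\leq I+\rho,\qquad \sup_{s\leq s_0}\|R_sf\|_{\ell^1}\leq Z-1,\qquad |(R_{s_0}f)(0)|>z+2\eta.
\]
Choose $K$ so large that $U\cap\HH_K\neq\emptyset$ and Lemma \ref{lem:error} applies with $A=I+2\rho$. Put $t_0=s_0/\alpha$. The law of $P_{\leq K}\phi$ is invariant under $e^{it_0\omega}$. Hence the event $P_{\leq K}\phi\in e^{it_0\omega}U$ has probability at least $ce^{-(I+\rho)/\nu}$, with $c>0$ independent of $\epsilon$.

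On this event, Lemma \ref{lem:average} shows that $|v_K|\leq Z$ on $[0,t_0]$ and $|v_K(t_0,0)|>z+\eta$. Outside the exceptional set of Lemma \ref{lem:error}, $v$ therefore exists on $[0,t_0]$ and exceeds $z$. Thus $\liminf\nu\ln\PP(E_\epsilon)\geq-I-\rho$.

\emph{Upper bound.} Fix $\beta>1$ and $\eta>0$ with $z/\beta+2\eta\leq z$. Apply Lemma \ref{lem:error} with $A=I+1$ and $Z=z+\sigma\sqrt{I+1}$, and discard its exceptional set. Write $f=P_{\leq K}\phi$.

Suppose $\|f\|_\HH^2\leq I+1$ and $f\notin\Aa_{z/\beta}$. Lemmas \ref{lem:continue} and \ref{lem:average} give $|v_K|\leq z/\beta+\eta$ on $[0,\tau/\alpha]$. Hence $|v|\leq z$ there. By Lemma \ref{lem:var}(i), it follows that on $E_\epsilon$,
\begin{equation}\label{eq:alt}
\|f\|_\HH^2>I+1\qquad\text{or}\qquad\beta f\in\Aa_z.
\end{equation}
In both cases $\|f\|_\HH^2\geq I/\beta^2$. By \eqref{eq:chi}, $\limsup\nu\ln\PP(E_\epsilon)\leq-I/\beta^2$. Letting $\rho\downarrow0$ and $\beta\downarrow1$ proves \eqref{eq:ldp}.

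\emph{Proof of \eqref{eq:shape}.} Choose $\rho\in(0,1)$ such that $\Aa_z\cap\{\|\cdot\|_\HH^2\leq I+2\rho\}$ lies within $\eta_0/3$ of $\MM$ in $\ell^1$. In the last step, take $\eta\leq\eta_0/3$ and $\beta$ so close to $1$ that
\[
\beta^2(I+\rho)\leq I+2\rho,\qquad(\beta-1)\sigma\sqrt{I+1}\leq\eta_0/3.
\]
By \eqref{eq:ldp} and \eqref{eq:chi}, the exceptional set and the event $\|f\|_\HH^2>I+\rho$ both have probability $o(\PP(E_\epsilon))$. On the rest of $E_\epsilon$, \eqref{eq:alt} places $\beta f$ within $\eta_0/3$ of $\MM$. Lemma \ref{lem:error} with $T=0$ gives $\|\phi-f\|_{L^\infty}\leq\eta$. So $\phi$ is within $\eta_0$ of $\MM$.
\end{proof}

Lemma \ref{lem:average} is proved in Section \ref{sec:average} and Lemma \ref{lem:error} in Section \ref{sec:error}. Section \ref{sec:rate} contains the proofs of Theorems \ref{thm:rate} and \ref{thm:examples}.

\section{Approximation by the resonant flow}\label{sec:average}
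\begin{proof}[Proof of Lemma \ref{lem:average}]
Let $a(s)=R_sf$. By Lemma \ref{lem:continue}, on $[0,s_0]$ we have
\[
\|a\|_{\ell^1}+\|\partial_sa\|_{\ell^1}\lesssim1,\qquad\|P_{>M}a\|_{\ell^1}\lesssim M^{-\theta},
\]
uniformly in $f$ and $s_0$. Consider
\[
e(s)=\int_0^s(\NN_{s'/\alpha}-\RR)(a(s'))\,ds'.
\]
Replacing $a$ by $P_{\leq M}a$ changes $e$ by $O(M^{-\theta})$ in $\ell^1$. By \eqref{eq:Nt}, what remains is a finite sum of integrals $\int_0^se^{-is'\Omega/\alpha}a_{n_1}\overline{a_{n_2}}a_{n_3}\,ds'$ with $\Omega\neq0$. Integration by parts bounds this sum by $C_M\alpha$. Hence $\sup_s\|e(s)\|_{\ell^1}\to0$ as $\alpha\to0$, uniformly in $f$ and $s_0$.

The function $b(s)=e^{is\omega/\alpha}v_f(s/\alpha)$ solves $i\partial_sb=\mu\NN_{s/\alpha}(b)$. As long as $\|b-a\|_{\ell^1}\leq1$, we get
\[
\|b(s)-a(s)\|_{\ell^1}\leq\|e(s)\|_{\ell^1}+C\int_0^s\|b-a\|_{\ell^1}\,ds'.
\]
Gronwall's inequality and a continuity argument finish the proof.
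\end{proof}

\section{Error control}\label{sec:error}
We prove Lemma \ref{lem:error}. We may assume $\theta\leq1$, $\eta\leq\frac12$ and $\epsilon\leq1$. In this section, implicit constants may depend on $A,Z,\tau,d,\theta,\omega$ and $(c_n)$. They never depend on $K$, on $\epsilon$, or on the indices $j,N$ below.

Fix $F\in C_c^\infty(\mathbb C;\mathbb C)$ with $F(\zeta)=\mu|\zeta|^2\zeta$ for $|\zeta|\leq Z+1$. The equation
\begin{equation}\label{eq:trunc}
iV_t=\omega V+\alpha F(V)
\end{equation}
has a global flow $\Phi_t$ on $L^2$. It commutes with translations, fixes $0$, and satisfies
\begin{equation}\label{eq:lip}
\|\Phi_tf-\Phi_tf'\|_{L^2}\lesssim\|f-f'\|_{L^2},\qquad0\leq t\leq\tau/\alpha.
\end{equation}
Solutions of \eqref{eq:trunc} which are bounded by $Z+1$ also solve \eqref{eq:v}, and conversely.

Let $K\geq3$, $\gamma=(1+\theta/d)^{1/2}$ and $K_j=K^{\gamma^j}$ for $j\geq0$. Then
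\begin{equation}\label{eq:Kj}
K_j^{d/2}=K_{j-2}^{d/2+\theta/2},\qquad\sum_{j\geq0}K_j^{-\theta/4}\lesssim K^{-\theta/4}.
\end{equation}
Let $\Pi_j=P_{\leq K_j}-P_{\leq K_{j-1}}$ for $j\geq1$. For $N\geq0$ and $y=(y_1,\dots,y_N)\in(\T^d)^N$, we translate each shell separately:
\[
\phi^y(x)=P_{\leq K}\phi(x)+\sum_{j=1}^N\Pi_j\phi(x+y_j),\qquad V^y(t)=\Phi_t\phi^y.
\]
As a function of $(t,x,y)$, $V^y$ solves \eqref{eq:trunc} on $\T^{d(N+1)}$, with $\omega$ acting in $x$ only. Its data is a trigonometric polynomial. By the local theory in high Sobolev spaces and Lemma \ref{lem:moser}, it stays smooth as long as it stays bounded.

For $j\geq2$ and $h\in\T^d$, define
\begin{align*}
y^{(j)}&=(y_1,\dots,y_{j-2},0,\dots,0),\\
y^{j,h}&=(y_1,\dots,y_{j-2},y_{j-1}-h,\dots,y_N-h).
\end{align*}
Both are equal to $y$ when $j-2\geq N$.

The first lemma says that $\Pi_jV^y$ hardly depends on $y_{j-1},\dots,y_N$.

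\begin{lem}\label{lem:insensitive}
For large $K$, then small $\epsilon$, and every $N$, there is an event $G_N$ with $\PP(G_N^c)\leq e^{-A/\nu}$ on which, for all $y$,
\begin{equation}\label{eq:norms}
\|\phi^y\|_{H^{\theta/2}}\lesssim1,\qquad\|P_{>K}\phi^y\|_{L^2}\lesssim K^{-d/2-\theta},
\end{equation}
and, for all $j\geq2$ and $t\in[0,\tau/\alpha]$,
\begin{equation}\label{eq:insensitive}
\|\Pi_j(V^y-V^{y^{(j)}})(t)\|_{L^\infty}\lesssim K_{j-2}^{-\theta/4}.
\end{equation}
\end{lem}

The second says that its average over a common translation of these shells is small.

\begin{lem}\label{lem:mean}
Assume \eqref{eq:norms}, and let $T'\leq\tau/\alpha$. Suppose that $T'=0$, or that $|V^y|\leq Z+1$ on $[0,T']$ for all $y$. Then for all $y$, $j\geq2$ and $t\in[0,T']$,
\begin{equation}\label{eq:mean}
\Big\|\Pi_j\int_{\T^d}V^{y^{j,h}}(t)\,dh\Big\|_{L^\infty}\lesssim K_{j-2}^{-\theta/2}.
\end{equation}
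\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:error} assuming Lemmas \ref{lem:insensitive} and \ref{lem:mean}]
Work on $G_N$. Suppose $|v_K|\leq Z$ on $[0,T]$, so that $v_K=\Phi_tP_{\leq K}\phi$ there. Let $T'\leq T$ satisfy the hypothesis of Lemma \ref{lem:mean}.

Since $(y^{j,h})^{(j)}=y^{(j)}$, two applications of \eqref{eq:insensitive} show that $\Pi_jV^y$ and $\Pi_jV^{y^{j,h}}$ differ by $O(K_{j-2}^{-\theta/4})$, for every $h$. Averaging in $h$ and using \eqref{eq:mean}, we find on $[0,T']$ that
\[
\|\Pi_jV^y\|_{L^\infty}\lesssim K_{j-2}^{-\theta/4},\qquad j\geq2.
\]
The same bound holds for $\Pi_jv_K$, by Lemma \ref{lem:mean} with $N=0$. For the remaining frequencies, \eqref{eq:embed}, \eqref{eq:lip}, \eqref{eq:Kj} and \eqref{eq:norms} give
\[
\|P_{\leq K_1}(V^y-v_K)\|_{L^\infty}\lesssim K_1^{d/2}K^{-d/2-\theta}\leq K^{-\theta/2}.
\]
Summing in $j$, we obtain for large $K$
\begin{equation}\label{eq:boot}
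\sup_y\ \sup_{t\leq T'}\|V^y(t)-v_K(t)\|_{L^\infty}\leq CK^{-\theta/4}\leq\eta.
\end{equation}
In particular $|V^y|\leq Z+\frac12$ on $[0,T']$. Starting from $T'=0$, a continuity argument shows that \eqref{eq:boot} holds with $T'=T$.

By Fatou's lemma, the event that $G_N$ occurs for infinitely many $N$ has probability at least $1-e^{-A/\nu}$. On it, take $y=0$ and let $N\to\infty$ along such a sequence. By \eqref{eq:lip}, $V^0\to\Phi_t\phi$ in $C_tL^2_x$. So \eqref{eq:boot} holds for $\Phi_t\phi$. This function is then bounded by $Z+1$, and is the desired solution $v$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:insensitive}}
The two norms in \eqref{eq:norms} do not depend on $y$, and by \eqref{eq:decay} they have mean $O(\sqrt\nu)$. As functions of $(g_n)$, their Lipschitz constants are $O(\sqrt\nu)$ and $O(\sqrt\nu K^{-d/2-\theta})$ respectively. For $\epsilon$ small given $K$, Lemma \ref{lem:conc} yields \eqref{eq:norms} outside probability $e^{-2A/\nu}$.

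Now fix $j\geq2$ and $(t,x,y)$, and put
\[
X(t,x,y)=\Pi_j(V^y-V^{y^{(j)}})(t,x).
\]
Condition on the $g_n$ with $|n|\leq K_{j-2}$. The data $\phi^y$ and $\phi^{y^{(j)}}$ agree at these frequencies. At the other frequencies they differ by deterministic phases, which do not change the law of the $g_n$. So the two data have the same conditional law, and $X$ has conditional mean zero.

By \eqref{eq:decay}, \eqref{eq:embed}, \eqref{eq:lip} and \eqref{eq:Kj}, the Lipschitz constant of $X$ in the remaining Gaussians is at most
\[
CK_j^{d/2}\sqrt\nu\,K_{j-2}^{-d/2-\theta}=C\sqrt\nu\,K_{j-2}^{-\theta/2}.
\]
Lemma \ref{lem:conc} gives
\begin{equation}\label{eq:pointwise}
\PP\big(|X(t,x,y)|>K_{j-2}^{-\theta/4}\big)\leq4\exp\big(-cK_{j-2}^{\theta/2}/\nu\big).
\end{equation}

We next reduce to a finite grid. Fix an integer $r$ with $\gamma^r\theta/2\geq d$, and $p\geq1$ with $|\omega(n)|\lesssim\langle n\rangle^p$. When \eqref{eq:norms} holds, we have the following.
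\begin{itemize}
\item Setting $y_i=0$ for all $i>j+r$ changes $\phi^y$ in $L^2$ by $O(K_{j+r}^{-\theta/2})=O(K_j^{-d})$.
\item Moving each $y_i$ with $i\leq j+r$ by at most $K_{j+r}^{-1}K_j^{-d}$ changes $\phi^y$ in $L^2$ by $O(K_j^{-d})$, by orthogonality of the shells.
\item By \eqref{eq:trunc} and \eqref{eq:embed}, $|\nabla_{t,x}X|\lesssim K_j^{d/2+p}$.
\end{itemize}
The first two statements also apply to $\phi^{y^{(j)}}$. Take a grid in $y$ as they describe, and a grid of mesh $K_j^{-d-p}$ in $[0,\tau/\alpha]\times\T^d$. By \eqref{eq:embed} and \eqref{eq:lip}, every value of $X$ is within $O(K_j^{-d/2})=O(K_{j-2}^{-\theta/4})$ of a value on the grid.

Since $j\lesssim\ln K_{j-2}$, the grid has at most $\alpha^{-1}\exp(C\ln^2K_{j-2})$ points, whatever $N$ is. By \eqref{eq:pointwise}, the probability that $|X|>K_{j-2}^{-\theta/4}$ at some grid point, for some $j$, is at most
\[
4\alpha^{-1}\sum_{j\geq2}\exp\big(C\ln^2K_{j-2}-cK_{j-2}^{\theta/2}/\nu\big)\leq\alpha^{-1}e^{-3A/\nu}
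\]
for large $K$. As $\nu\ln(1/\alpha)\to0$, this is at most $e^{-2A/\nu}$ for small $\epsilon$. The lemma follows.\qed

\subsection{Proof of Lemma \ref{lem:mean}}
Fix $y$ and $j$, and put $W(t,x,h)=V^{y^{j,h}}(t,x+h)$. This function solves \eqref{eq:trunc} on $\T^d_x\times\T^d_h$, with $\omega$ acting in $x$, and
\[
W(0,x,h)=(P_{\leq K_{j-2}}\phi^y)(x+h)+(P_{>K_{j-2}}\phi^y)(x).
\]
Only the low frequencies of the data depend on $h$. Fix an integer $k$ with $(\gamma-1)k\geq\frac d2+\theta$, and let $\partial$ be a coordinate derivative in $h$. By \eqref{eq:norms}, $\|\partial^kW(0)\|_{L^2_{x,h}}\lesssim K_{j-2}^k$.

If $T'>0$, then $|W|\leq Z+1$ on $[0,T']$. The linear flow is unitary on $L^2_{x,h}$ and commutes with $\partial$. So Lemma \ref{lem:moser} gives
\[
\|\partial^kW(t)\|_{L^2_{x,h}}\leq\|\partial^kW(0)\|_{L^2_{x,h}}+C\alpha\int_0^t\|\partial^kW\|_{L^2_{x,h}}\,dt'.
\]
Since $\alpha T'\leq\tau$, in either case $\|\partial^kW(t)\|_{L^2_{x,h}}\lesssim K_{j-2}^k$ on $[0,T']$.

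Let $\widehat W(t,n,n')$ be the Fourier coefficients of $W$ in $(x,h)$. Then
\[
\int_{\T^d}V^{y^{j,h}}(t,x)\,dh=\int_{\T^d}W(t,x-h,h)\,dh=\sum_n\widehat W(t,n,n)e^{in\cdot x}.
\]
Thus regularity of $W$ in $h$ gives regularity of the average in $x$. By Cauchy--Schwarz and \eqref{eq:Kj}, the left side of \eqref{eq:mean} is at most
\[
CK_j^{d/2}K_{j-1}^{-k}K_{j-2}^k=CK_{j-2}^{d/2+\theta/2-(\gamma-1)k}\leq CK_{j-2}^{-\theta/2}.
\]
This proves the lemma, and completes the proof of Theorem \ref{thm:main}.\qed

\section{The rate function}\label{sec:rate}
Conjugating the Fourier coefficients changes $\mu$ to $-\mu$ in \eqref{eq:res}, and preserves $\|f\|_\HH$ and $|f(0)|$. So $J$ does not depend on $\mu$, and we take $\mu=1$. In this section we write $\|\cdot\|$ for $\|\cdot\|_\HH$, and $\ell(f)=f(0)=\sum_nf_n$. Note that $\|w\|^2=\sigma^2$ and $\langle f,w\rangle_\HH=\ell(f)$.

\subsection{Proof of Theorem \ref{thm:rate}}
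Monotonicity is clear, and $f=w/\sigma^2$ gives $J\leq\sigma^{-2}$. Since $\|\RR(a)\|_{\ell^1}\leq\|a\|_{\ell^1}^3$, we have $\|R_sf\|_{\ell^1}^{-2}\geq\|f\|_{\ell^1}^{-2}-2s$. So any $f$ admissible in \eqref{eq:J} has $\|f\|_{\ell^1}^2\geq(1+2\lambda)^{-1}$. With \eqref{eq:embed}, this gives the lower bound on $J$.

We turn to \eqref{eq:expansion}. Any two indices of a triple in $\Gamma(n)$ determine the third, so $(S_n)$ is bounded. Let $k\in\ell^1$ be real. Summing over resonant quadruples $(n_1,n_2,n_3,n_4)$,
\[
\ell\big(D\RR(w)[ik]\big)=i\sum\big(k_{n_1}w_{n_2}w_{n_3}-w_{n_1}k_{n_2}w_{n_3}+w_{n_1}w_{n_2}k_{n_3}\big).
\]
The set of quadruples is invariant under the permutations $(14)(23)$, $(24)$ and $(12)(34)$. Applying these to the three terms in turn, we get
\begin{equation}\label{eq:DR}
\ell\big(D\RR(w)[ik]\big)=i\sum_nk_nS_n.
\end{equation}
Taking $k=w$ gives $\ell(\RR(w))=\sum_nw_nS_n$, that is, $\sum_n\CC_n=0$. Put
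\[
\bar S=\sigma^{-2}\sum_nw_nS_n,\qquad h^*_n=iw_n(S_n-\bar S),\qquad \Sigma=\sum_n\RR(w)_nS_n.
\]
Then $\ell(h^*)=0$ and $\|h^*\|^2+\sigma^2\bar S^2=\sum_nw_nS_n^2=\kappa+\Sigma$.

Let $h\in\HH$ with $\ell(h)=0$ and $\|h\|\leq1$. For small $s\geq0$, put $L(s,h)=\ell(R_s(w+h))$ and $\mathcal E=s\|h\|^2+s^3$. We expand the flow to second order in $s$, in $\ell^1$, and use \eqref{eq:DR} with $k=\im h$ and $k=-\RR(w)$. The real part of $h$ contributes only to $\im L$ at first order. This yields
\begin{align*}
\re L&=\sigma^2+s\re\langle h,h^*\rangle_\HH-\tfrac12s^2\Sigma+O(\mathcal E),\\
\im L&=-s\sigma^2\bar S+O(s\|h\|+s^2).
\end{align*}
Since $\|w+h\|^2=\sigma^2+\|h\|^2$, completing the square gives
\begin{equation}\label{eq:ratio}
\frac{\|w+h\|^2}{|L(s,h)|^2}=\sigma^{-2}+\sigma^{-4}\big(\|h-sh^*\|^2-\kappa s^2\big)+O(\mathcal E).
\end{equation}

For the upper bound, take $s=\sigma^{-4}\lambda(1-\lambda)$ and $h=sh^*$. Then $|L|=\sigma^2+O(\lambda^2)$. By \eqref{eq:scaling}, the solution with data $(w+h)/|L|$ has modulus $1$ at $x=0$ at time $s|L|^2\leq\lambda$. So \eqref{eq:ratio} gives $J(\lambda)\leq\sigma^{-2}-\sigma^{-12}\kappa\lambda^2+O(\lambda^3)$. We also know $J\leq\sigma^{-2}$.

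For the lower bound, let $|\ell(R_{s_0}f)|\geq1$ with $s_0\leq\lambda$. We may assume $\|f\|^2\leq\sigma^{-2}$. Then $1-O(\lambda)\leq|\ell(f)|\leq1$. Write $f=\beta(w+h)$ with $\beta=\ell(f)/\sigma^2$, so that $\ell(h)=0$ and $\|h\|^2=O(\lambda)$. Put $s=|\beta|^2s_0\leq\sigma^{-4}\lambda$. By \eqref{eq:scaling}, $\|f\|^2$ is at least the left side of \eqref{eq:ratio}. Since $\mathcal E\lesssim s\|h-sh^*\|^2+s^3$, we conclude that
\[
\|f\|^2\geq\sigma^{-2}-\sigma^{-12}\max(\kappa,0)\lambda^2-O(\lambda^3).
\]
This proves \eqref{eq:expansion}.\qed

\subsection{Proof of Theorem \ref{thm:examples}}
Call a triple trivial if $n_2=n_1$ or $n_2=n_3$. The trivial triples contribute $(2\|a\|_{L^2}^2-|a_n|^2)a_n$ to $\RR(a)_n$. They contribute $2\|w\|_{L^2}^2-w_n^2$ to $S_n$, and nothing to $\CC_n$. Let $S_n'$ be the rest of $S_n$. Since $\sum_n\CC_n=0$,
\begin{equation}\label{eq:kappa2}
\kappa=\sum_n\CC_n(w_n^2-S_n').
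\end{equation}
The sign of $\kappa$ does not change if $w$ is multiplied by a positive constant. Also, by \eqref{eq:scaling}, for any $f\in\HH$ and any $s\geq0$ in its lifespan with $\ell(R_sf)\neq0$,
\begin{equation}\label{eq:test}
J(\infty)\leq\|f\|^2/|\ell(R_sf)|^2.
\end{equation}

\subsubsection{Part (a)}
For $\omega=Q$ we have $\Omega=-2Q(n_1-n_2,n_3-n_2)$, where $Q(\cdot,\cdot)$ is the associated bilinear form. So nontrivial resonances are the nondegenerate rectangles for $Q$.

If there are none, then $R_s$ preserves each $|f_n|$. Hence $|\ell(R_sf)|\leq\sigma\|f\|$, and $J\equiv\sigma^{-2}$. For fixed nonzero $a,b$, the map $Q\mapsto Q(a,b)$ is a nonzero linear functional. So this case occurs for almost every $Q$.

Suppose instead that $Q(a,b)=0$ with $a,b\neq0$. Take $w=1$ at $0$ and $a+b$, $w=q\in(0,1)$ at $a$ and $b$, and $w=0$ elsewhere. No other rectangle contains three of these points. At $a$ and $b$ we find $\CC=4q(1-q)$ and $S'=4q-2$. At $0$ and $a+b$ we find $\CC=-4q(1-q)$ and $S'=4q-2q^2$. By \eqref{eq:kappa2},
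\[
\kappa=8q(1-q)(1-q^2)>0,
\]
and Theorem \ref{thm:rate} applies.

\subsubsection{Part (b)}
Since $\varpi$ is irrational, a triple is resonant exactly when it is trivial in each coordinate. Normalize $w_{(k,l)}=x_kx'_l$ with $\sum x_k=\sum x_l'=1$. We regard $x$ as a random variable which takes the value $x_k$ with probability $x_k$. Its mean is $M=\sum x_k^2$. Put
\[
X_k=x_k+M-x_k^2,\qquad Y_k=2x_k-x_k^2.
\]
Summing over the one-dimensional trivial triples $(k_1,k_2,k_3)$ at $k$, we get
\begin{gather*}
\sum x_{k_1}x_{k_2}=\sum x_{k_2}x_{k_3}=X_k,\qquad\sum x_{k_1}x_{k_3}=Y_k,\\
\sum x_{k_1}x_{k_2}x_{k_3}=x_k(2X_k-Y_k).
\end{gather*}
Use primes for the second coordinate. All sums factor, so $S=2XX'-YY'$ and
\[
\CC=w\big[(2X-Y)(2X'-Y')-S\big]=2w\,(x-M)(x'-M').
\]
Let $P=\operatorname{Var}(x)$ and $U=\operatorname{Cov}(x,x^2)$. Then $\operatorname{Cov}(x,X)=P-U$ and $\operatorname{Cov}(x,Y)=2P-U$. Therefore
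\[
\kappa=2\big[(2P-U)(2P'-U')-2(P-U)(P'-U')\big]=2(2PP'-UU').
\]
Now
\[
P=\tfrac12\sum_{k,m}x_kx_m(x_k-x_m)^2,\qquad U=\tfrac12\sum_{k,m}x_kx_m(x_k-x_m)^2(x_k+x_m).
\]
For $k\neq m$ we have $x_k+x_m\leq1$, so $0\leq U\leq P$. Thus $\kappa\geq2PP'$, which is positive by assumption.

\subsubsection{Part (c)}
Normalize $w_n=1/\psi(|n|^2)$, where $\psi(t)=(1+t/m^2)^q$ and $q=\frac d2+\theta>1$. Then $w_0=1$. Put $\varrho=\sum_{n\neq0}w_n$, and suppose $\varrho\leq1$.

The vertices of a nondegenerate rectangle are distinct, so at most one of them is $0$. Hence $\sup_n|S_n'|\lesssim\varrho$ and $\sum_n|\CC_n|\lesssim\varrho^2$. By \eqref{eq:kappa2}, $\kappa=\CC_0+O(\varrho^3)$. Summing over nonzero orthogonal pairs $a,b$,
\[
\CC_0=\sum_{a\perp b}w_aw_bw_{a+b}\big[\psi(|a|^2+|b|^2)+\psi(0)-\psi(|a|^2)-\psi(|b|^2)\big].
\]
Every term is nonnegative, since $\psi$ is convex. Keeping one pair of unit vectors,
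\[
\kappa\geq\psi(1)^{-2}\Big[1-2\Big(\frac{m^2+1}{m^2+2}\Big)^q\Big]-C\varrho^3.
\]
Let $m\to0$ with $q$ fixed, or $q\to\infty$ with $m$ fixed. In both limits $\psi(1)\to\infty$, and the bracket has a positive limit. Moreover,
\[
\varrho\,\psi(1)=\sum_{n\neq0}\Big(\frac{m^2+1}{m^2+|n|^2}\Big)^q
\]
stays bounded. So $\kappa>0$ eventually.

\subsubsection{Part (d)}
Let $\Lambda$ be the set of lattice points on the circle. If $n_1,n_2,n_3\in\Lambda$ form a triple of $\Gamma(n)$, then $n\in\Lambda$. Two different chords with the same midpoint are diameters. So functions with frequencies in $\Lambda$ are invariant under \eqref{eq:res}, which becomes
\[
i\partial_sa_n=\big(2\|a\|_{L^2}^2-|a_n|^2\big)a_n+\overline{a_{-n}}\sum_{k\in\Lambda,\ k\neq\pm n}a_ka_{-k}.
\]
We remove the conserved term $2\|a\|_{L^2}^2$ by a phase. Look for solutions equal to $X$ at $\pm\xi$ and to $Y/\sqrt{r-1}$ on the rest of $\Lambda$. With $q=\frac{2r-5}{r-1}\in(1,2)$, the system reads
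\[
i\dot X=-|X|^2X+2\bar XY^2,\qquad i\dot Y=q|Y|^2Y+2\bar YX^2.
\]
It conserves $|X|^2+|Y|^2$, which we set equal to $1$, and
\[
H=-\tfrac12|X|^4+\tfrac q2|Y|^4+2\re(X^2\bar Y^2).
\]
Write $p=|Y|^2$ and $X^2\bar Y^2=p(1-p)e^{i\varphi}$. Then $\dot p=4p(1-p)\sin\varphi$. For $0<p\leq\frac14$, the condition $H=-\frac12$ is equivalent to
\[
\cos\varphi=-\frac{1+(q-1)p/2}{2(1-p)},
\]
and the right side lies in $[-\frac34,0]$.

Start on this level set with $p=p_0$ small and $\sin\varphi>0$. As long as $p\leq\frac14$, we have $\sin\varphi>\frac12$ and hence $\dot p\geq p$. So $p$ reaches $\frac14$. At that time
\[
|\ell(R_sf)|=|2X+2\sqrt{r-1}\,Y|\geq\sqrt{r-1}-2.
\]
The data satisfies $\|f\|^2\leq8\sigma^{-2}+O(p_0)$. Now apply \eqref{eq:test} and let $p_0\to0$. Finally, the circle $|n|^2=5^k$ has $r=2k+2$.

\subsubsection{Part (e)}
For $\omega(n)=|n|$, a triple of nonnegative frequencies is resonant exactly when $n_1-n_2+n_3\geq0$. So functions with nonnegative frequencies are invariant under \eqref{eq:res}. As observed in \cite{GG12b}, on such functions \eqref{eq:res} is the cubic Szeg\H{o} equation. We use the following description of its generic finite rank solutions.

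\begin{thm}[G\'erard--Grellier \cite{GG10,GG12,GG17}]\label{thm:GG}
For $b_1>\dots>b_{2N}>0$ and $\psi\in\T^{2N}$, the matrix
\[
\mathsf C(x)=\Big(\frac{b_{2j-1}e^{i\psi_{2j-1}}-b_{2k}e^{i\psi_{2k}}e^{ix}}{b_{2j-1}^2-b_{2k}^2}\Big)_{1\leq j,k\leq N}
\]
is invertible for all $x$. Let $U_{b,\psi}(x)$ be the sum of the entries of $\mathsf C(x)^{-1}$. This function has nonnegative frequencies and depends continuously on $(b,\psi)$ in $H^1$. The nonzero singular values of its Hankel matrix $(\widehat U_{b,\psi}(j+k))_{j,k\geq0}$ are $b_1,b_3,\dots,b_{2N-1}$. The functions $U_{b,\psi}$ are $H^1$-dense among the smooth functions with nonnegative frequencies whose Hankel matrix has rank $N$. The Szeg\H{o} flow fixes $b$ and sends $\psi_r$ to $\psi_r+sb_r^2$.
\end{thm}

The Hankel matrix of $f=e^{i(N-1)x}$ has $N$ singular values equal to $1$, and the others vanish. The operator norm of a Hankel matrix is at most the $\ell^1$ norm of its coefficients. Also $H^1\subset\HH=H^{1/2+\theta}$. By Theorem \ref{thm:GG}, we can therefore find $U_{b,\psi}$ so close to $f$ that
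\[
\|U_{b,\psi}\|<2\langle N-1\rangle^{\frac12+\theta},\qquad\sum_rb_r>N/2.
\]
After a small change of $b$, the numbers $b_r^2$ are rationally independent. By Kronecker's theorem, the forward orbit of $U_{b,\psi}$ then comes arbitrarily close to $U_{b,0}$ in $H^1$.

For $\psi=0$ and $x=0$, the matrix $\mathsf C$ is the Cauchy matrix $\big((b_{2j-1}+b_{2k})^{-1}\big)$. It satisfies
\[
\operatorname{diag}(b_{2j-1})\,\mathsf C+\mathsf C\operatorname{diag}(b_{2k})=\mathbf 1\mathbf 1^{T}.
\]
Multiplying by $\mathsf C^{-1}$ and taking the trace gives $\ell(U_{b,0})=\sum_rb_r$. By \eqref{eq:test},
\[
J(\infty)\leq16\langle N-1\rangle^{1+2\theta}N^{-2}.
\]
Since $\theta<\frac12$, letting $N\to\infty$ gives $J(\infty)=0$. This completes the proof of Theorem \ref{thm:examples}.\qed

\end{document}
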